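\documentclass[reqno,12pt]{amsart}

\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\db}{\bar{\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}


\title[Lewy extension at a CR singularity]{A short proof of Lewy extension at a CR singularity in $\C^n \times \R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lebl, Noell, and Ravisankar on the
extension of smooth CR functions from a CR singular hypersurface
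$M \subset \C^n \times \R$. If the Hermitian part of the quadratic term of $M$
has two positive eigenvalues, then smooth CR functions extend smoothly to the
upper side of $M$. If it also has two negative eigenvalues, they extend to a
full neighborhood. The proof uses Taylor's formula, Borel's lemma, and the
Cauchy--Pompeiu formula in one variable. It does not need the original
hypothesis that the quadratic term is nondegenerate, and so the CR singularity
need not be isolated.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Let $(z,s)$ be the coordinates of $\C^n \times \R$, $n \geq 2$, and consider a
smooth real hypersurface $M$ in this space. The CR functions on an open subset
of $\C^n \times \R$ are those that are holomorphic on each leaf
$\{ s = \text{constant} \}$. We ask which smooth functions on $M$ are boundary
values of such functions, with smoothness in all variables up to the boundary.

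The points where $M$ is transverse to the leaves are its \emph{CR points}, and
the points of tangency are its \emph{CR singularities}. A smooth function on $M$
is \emph{CR} if, at every CR point, it is annihilated by all combinations of
$\partial/\partial \bar{z}_1, \dots, \partial/\partial \bar{z}_n$ that are
tangent to $M$. This condition is necessary for extension. At a CR point where
the Levi form of the slice of $M$ is nonzero, it is also sufficient for
extension to one side, by the theorem of Lewy~\cite{Lewy} in the form due to
Hill and Taiani~\cite{HillTaiani}.

The study of CR singularities goes back to Bishop~\cite{Bishop}. In
$\C^n \times \R$, Lebl, Noell, and Ravisankar solved the extension problem for
smooth data at elliptic singularities~\cite{LNR1}, for real-analytic
data~\cite{LNR2}, and then for smooth data at nondegenerate
singularities~\cite{LNR3}. Their later papers~\cite{LNR4,LNR5} treat
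real-analytic submanifolds of $\C^{n+1}$, and approximation and hulls. The
subject of this note is the main theorem of~\cite{LNR3}.

Place the CR singularity at the origin. Over a neighborhood
$\Omega \subset \C^n$ of $0$, the hypersurface is a graph
\begin{equation} \label{eq:M}
M: \quad s = \rho(z) = A(z,\bar{z}) + B(z,z) + \overline{B(z,z)} + E(z),
\end{equation}
with $A$ Hermitian, $B$ complex bilinear, and $E$ smooth, real-valued, and
$O(3)$. Write $Q = A + B + \overline{B}$, and let $a$ and $b$ count the positive
and the negative eigenvalues of $A$. The upper side of $M$ is
\begin{equation} \label{eq:H}
H_+: \quad s \geq \rho(z) .
\end{equation}

\begin{thm} \label{thm:main}
Let $M$ and $H_+$ be given by \eqref{eq:M} and \eqref{eq:H}, with $a \geq 2$.
The origin has a neighborhood $U \subset \C^n \times \R$ such that the following
hold for every smooth CR function $f \colon M \to \C$.
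\begin{enumerate}[(i)]
\item
There is an $F \in C^\infty(H_+ \cap U)$ that is CR on
$(H_+ \setminus M) \cap U$ and equals $f$ on $M \cap U$.
\item
If also $b \geq 2$, there is a CR function $F \in C^\infty(U)$ that equals $f$
on $M \cap U$.
\end{enumerate}
In both cases the Taylor series of $F$ at the origin involves only $z$ and $s$.
\end{thm}

With the added hypothesis that the real quadratic form $Q$ is nondegenerate, this
is \cite[Theorem~1.2]{LNR3}. That hypothesis makes the CR singularity isolated,
and the introduction of \cite{LNR3} leaves open whether an isolated singularity is
needed. Theorem~\ref{thm:main} shows that it is not.

The proof in \cite{LNR3}, the only one known to us, starts with the Hill--Taiani
extension at CR points. It continues this extension along two families of complex
curves, and checks single-valuedness by computing the topology of the leaves of
$H_+$. Smoothness at the origin is then deduced from a polynomial extension
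theorem on the quadric $s = Q$, the Malgrange--Mather division theorem, and
Malgrange's theorem on ideals of smooth functions. None of these steps is used
here. We first extend $f$ smoothly, solving the CR equations to infinite order
along $M$, and then remove the error with one Cauchy transform. The result is
smooth and single-valued by construction.

This two-step scheme is classical for hypersurfaces of $\C^n$. It is H\"ormander's
proof of Lewy's theorem \cite[Theorems~2.3.1 and~2.6.13]{Hormander}, which follows
Ehrenpreis~\cite{Ehrenpreis}; see also Andreotti and Hill~\cite{AndreottiHill}.
At a CR singularity each step meets an obstacle.

The first step requires dividing $\db f$ by $\db \rho$, which vanishes at the
singularity. This is a division problem of the kind studied by
de~Rham~\cite{deRham}. The same divisibility is proved in \cite[Claim~7.2]{LNR3},
with the help of an extension already constructed. We obtain it at the outset,
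directly from the CR equations.

The second step requires the Cauchy transform to vanish outside $H_+$. The
classical argument uses a complex line, parallel to the lines of integration, that
misses $H_+$, and here there may be none (Example~\ref{example:noline}). We use an
exponential weight built from $B$ instead. The null direction of $B$ along which we
integrate comes from \cite[Lemma~4.4]{LNR3}, and the weight takes the place of
continuation along the level curves of $B$ in \cite[Lemma~5.3]{LNR3}. Damping a
cutoff error by a holomorphic exponential is a familiar device, as in Baouendi and
Tr\`eves~\cite{BT}, and the underlying geometry is that of Lupacciolu's extension
theorem~\cite{Lupacciolu}.

The note is organized as follows. In \S\ref{section:prelim} we choose coordinates
and state the two classical facts that we use. The two steps are carried out in
\S\ref{section:formal} and \S\ref{section:dbar}, and combined in
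\S\ref{section:extension}. Some examples are given in \S\ref{section:examples}.

\section{Preliminaries} \label{section:prelim}

The operator $\db$ always acts in $z$ alone, and $d\lambda$ is Lebesgue measure.
We write $z = (z_1,z') = (z_1,z_2,z'')$, where $z''$ is absent if $n=2$. A
function on $M$ is regarded as a function of $z \in \Omega$.

The vector $\sum c_j \, \partial/\partial \bar{z}_j$ is tangent to $M$ exactly
when $\sum c_j \rho_{\bar{z}_j} = 0$, and it then sends $f$ to
$\sum c_j f_{\bar{z}_j}$. Hence $f$ is CR if and only if
\begin{equation} \label{eq:CR}
\db f \wedge \db \rho = 0 .
\end{equation}
At a CR singularity $\db \rho = 0$, so \eqref{eq:CR} imposes nothing there.

Suppose $a \geq 2$, and take a complex $2$-plane on which $A$ is positive
definite. Like every complex quadratic form in two variables, $B(z,z)$ has a
nontrivial zero in this plane. So the plane has an $A$-orthonormal basis $e_1,e_2$
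with $B(e_1,e_1) = 0$. Completing it to a basis of $\C^n$, we get linear
coordinates in which
\begin{equation} \label{eq:normal}
\rho(z_1,z_2,0) = \sabs{z_1}^2 + \sabs{z_2}^2
+ \Re \bigl( z_2 \, \ell(z_1,z_2) \bigr) + O(3)
\end{equation}
for a complex linear form $\ell$, possibly zero. The statements of the lemmas below
are invariant under complex linear changes of $z$, so we assume \eqref{eq:normal}
in their proofs.

We use two classical facts. The first is \emph{Borel's lemma}: if $V \subset \C^n$
is open and $f_0,f_1,\dots \in C^\infty(V)$, then there is a
$G \in C^\infty(V \times \R)$ with $\partial_t^k G(z,0) = f_k(z)$ for all $k$. (See
\cite[Theorem~1.2.6]{HormanderPDE} for data with compact support, and use a
partition of unity.) The second is the \emph{Cauchy--Pompeiu formula}
\cite[Theorem~1.2.1]{Hormander}: for $\varphi \in C_c^\infty(\C)$ and $c \in \C$,
\begin{equation} \label{eq:CP}
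\varphi(c) = \frac{1}{\pi} \int_{\C}
\frac{\varphi_{\bar{\zeta}}(\zeta)}{c-\zeta} \, d\lambda(\zeta) .
\end{equation}

\section{Formal extension along $M$} \label{section:formal}

\begin{lemma} \label{lemma:division}
If $a \geq 2$, then $0$ has an open neighborhood $V \subset \Omega$ with the
following property. For every $f \in C^\infty(V)$ satisfying \eqref{eq:CR} there is
a $g \in C^\infty(V)$ such that $\db f = g \, \db \rho$. Moreover, $g$ again
satisfies \eqref{eq:CR}.
\end{lemma}

\begin{proof}
Put $w = \rho_{\bar{z}_1}$ and $v = \rho_{\bar{z}_2}$. By \eqref{eq:normal}, we have
$w(z_1,0) = z_1 + O(2)$, and the matrix $\partial(w,v)/\partial(z_1,z_2)$ is the
identity at $0$. Choose $V$ so that $(w,z')$ maps $V$ diffeomorphically onto a
polydisc centered at $0$, and so that $dw \wedge dv \neq 0$ on $V$. We use $(w,z')$
as smooth coordinates. For $h = f_{\bar{z}_1}$, equation \eqref{eq:CR} gives
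\begin{equation} \label{eq:vh}
v h = w f_{\bar{z}_2} .
\end{equation}

Let $p \in V$ be a point with $w(p) = 0$. Expand a smooth function in its Taylor
series at $p$ in the variables $w$, $\bar{w}$, $z'-p'$, $\bar{z}'-\bar{p}'$, and
discard the monomials that contain $w$. This defines a ring homomorphism
\[
T \colon C^\infty(V) \to \C[[\bar{w}, z'-p', \bar{z}'-\bar{p}']]
\]
into an integral domain. We have $Tw = 0$, while $Tv \neq 0$ because $dv(p)$ is not
a multiple of $dw(p)$. So \eqref{eq:vh} forces $Th = 0$. As $p$ was arbitrary,
$\partial_{\bar{w}}^k h = 0$ on $\{ w = 0 \}$ for all $k \geq 0$.

Taylor's formula in $w,\bar{w}$, with $z'$ as a parameter, now gives for each
$N \geq 2$
\[
h = w \, g_N + \bar{w}^N r_N, \qquad g_N, r_N \in C^\infty(V) .
\]
The function $\bar{w}^N/w$, extended by zero, is of class $C^{N-2}$. Since $N$ is
arbitrary, $h/w$ extends to a function $g \in C^\infty(V)$. By \eqref{eq:CR}, the
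identity $\db f = g \, \db \rho$ holds where $w \neq 0$, and hence everywhere by
continuity. Applying $\db$ to it yields $\db g \wedge \db \rho = 0$.
\end{proof}

\begin{lemma} \label{lemma:formal}
Let $a \geq 2$ and let $V$ be as in Lemma~\ref{lemma:division}. For every smooth CR
function $f$ on $M$ there is a $\Phi \in C^\infty(V \times \R)$ such that $\Phi = f$
on $M$ and $\db \Phi$ vanishes to infinite order on $M$.
\end{lemma}

\begin{proof}
Starting with $f_0 = f$, Lemma~\ref{lemma:division} produces $f_k \in C^\infty(V)$
with $\db f_k = f_{k+1} \, \db \rho$ for all $k \geq 0$. Take $G(z,t)$ from Borel's
lemma, and set $\Phi(z,s) = G\bigl(z,s-\rho(z)\bigr)$. Then $\Phi = f$ on $M$. In the
coordinates $z$ and $t = s - \rho(z)$, the form $\db \Phi$ equals
$\db G - G_t \, \db \rho$. Its $k$th derivative in $t$ at $t=0$ is
$\db f_k - f_{k+1} \, \db \rho = 0$.
\end{proof}

\section{The $\db$-equation with support in $H_+$} \label{section:dbar}

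\begin{lemma} \label{lemma:dbar}
Let $a \geq 2$, and let $V \subset \Omega$ be an open neighborhood of $0$. The origin
has a neighborhood $U \subset V \times \R$ with the following property. If
$\omega = \sum \omega_j \, d\bar{z}_j$ is smooth on $V \times \R$, $\db$-closed, and
zero outside $H_+$, then there is a $u \in C^\infty(U)$ such that $\db u = \omega$ on
$U$ and $u = 0$ on $M \cap U$.
\end{lemma}

\begin{proof}
\emph{The neighborhood.}
For $r > 0$ consider the shell
\[
\Sigma = \bigl\{ (z_1,z_2) \in \C^2 :
r/2 \leq \max ( \sabs{z_1}, \sabs{z_2} ) \leq r \bigr\} .
\]
By \eqref{eq:normal}, we can fix $r$ so small that the closed polydisc of radius $r$
lies in $V$, that $\rho$ is a convex function of $z_1$ on this polydisc, and that
$\rho(z_1,z_2,0) > \Re\bigl(z_2 \, \ell(z_1,z_2)\bigr)$ on $\Sigma$. As $\Sigma$ is
compact, there is a $\delta \in (0,r/2)$ such that
\begin{equation} \label{eq:shell}
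\rho(z) - s > \Re \bigl( (z_2-c) \, \ell(z_1,z_2) \bigr)
\quad \text{if } (z_1,z_2) \in \Sigma
\text{ and } \sabs{c}, \snorm{z''}, \sabs{s} < \delta .
\end{equation}
Let $D = \{ (z',s) : \sabs{z_2}, \snorm{z''}, \sabs{s} < \delta \}$ and
$U = \{ \sabs{z_1} < r/2 \} \times D$.

\smallskip
\emph{The solution.}
Let $\chi(z_1,z_2)$ be smooth, supported in the open bidisc of radius $r$, and equal
to $1$ on the bidisc of radius $r/2$. Extended by zero, the form
$\eta = \chi \omega = \sum \eta_j \, d\bar{z}_j$ is smooth for $(z_1,z_2) \in \C^2$ and
$\snorm{z''}, \sabs{s} < \delta$. Wherever $\db \eta = \db \chi \wedge \omega$ is
nonzero, we have $(z_1,z_2) \in \Sigma$ and $\rho(z) \leq s$. So by \eqref{eq:shell},
for every $\sabs{c} < \delta$,
\begin{equation} \label{eq:negative}
\Re \bigl( (z_2-c) \, \ell(z_1,z_2) \bigr) < 0
\quad \text{wherever } \db \eta \neq 0 .
\end{equation}
Taking $c = z_2$ shows that $\db \eta = 0$ on $\C \times D$. On this set define
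\[
u(z,s) = \frac{1}{\pi} \int_{\C}
\frac{\eta_1(\zeta,z',s)}{z_1-\zeta} \, d\lambda(\zeta) .
\]
This is a convolution in the first variable, so $u$ is smooth in $(z,s)$ and
derivatives may be put on $\eta_1$. Since
$(\eta_1)_{\bar{z}_j} = (\eta_j)_{\bar{z}_1}$, formula \eqref{eq:CP} gives
$u_{\bar{z}_j} = \eta_j$ for all $j$. In particular, $\db u = \omega$ on $U$.

\smallskip
\emph{The support.}
Fix $(c,z'',s) \in D$, and omit $z''$ and $s$ from the notation. We claim that
$u(q,c) = 0$ whenever $\sabs{q} > r$. For $\tau > 0$, the function
\[
h_\tau(z_1,z_2) = \frac{e^{\tau (z_2-c) \ell(z_1,z_2)}}{q-z_1}
\]
is holomorphic near the support of $\chi$, and it equals $1/(q-z_1)$ when $z_2 = c$.
Therefore
\begin{equation} \label{eq:weight}
u(q,c)
= \frac{1}{\pi} \int_{\C} (h_\tau \eta_1)(z_1,c) \, d\lambda(z_1)
= \frac{1}{\pi^2} \int_{\C^2}
\frac{h_\tau \, \bigl( (\eta_1)_{\bar{z}_2} - (\eta_2)_{\bar{z}_1} \bigr)}{c-z_2}
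\, d\lambda(z_1,z_2) .
\end{equation}
The second equality is \eqref{eq:CP} in the variable $z_2$. The added term contributes
nothing, because $h_\tau \, (\eta_2)_{\bar{z}_1} = (h_\tau \eta_2)_{\bar{z}_1}$ has
integral zero in $z_1$. Now $(\eta_1)_{\bar{z}_2} - (\eta_2)_{\bar{z}_1}$ is, up to
sign, a coefficient of $\db \eta$. By \eqref{eq:negative}, on the set where it is
nonzero, $h_\tau$ tends boundedly to $0$ as $\tau \to +\infty$. The claim follows from
\eqref{eq:weight} by dominated convergence.

The function $u(\cdot,c)$ is holomorphic outside
\[
K = \{ z_1 : \sabs{z_1} \leq r, \ \rho(z_1,c,z'') \leq s \} ,
\]
since $\eta_1(\cdot,c)$ vanishes there. The set $K$ is compact and convex (possibly
empty), so $\C \setminus K$ is connected. By the claim, $u(\cdot,c) = 0$ on
$\C \setminus K$. Thus $u = 0$ on $U \setminus H_+$, and by continuity also on
$M \cap U$.
\end{proof}

\section{The extension near a CR singularity} \label{section:extension}

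\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $V$ from Lemma~\ref{lemma:division} and then $U$ from Lemma~\ref{lemma:dbar}.
Neither depends on $f$. Given $f$, let $\Phi$ be as in Lemma~\ref{lemma:formal}. Let
$\omega_+$ equal $\db \Phi$ on $H_+$ and zero elsewhere in $V \times \R$. This form is
smooth because $\db \Phi$ vanishes to infinite order on $M$. It is $\db$-closed off $M$,
and hence everywhere. Let $u_+$ be the solution given by Lemma~\ref{lemma:dbar}, and put
\[
F = \Phi - u_+ .
\]
Then $F$ is smooth on $U$, it equals $f$ on $M \cap U$, and $\db F = 0$ on
$H_+ \cap U$. This proves (i).

Suppose also that $b \geq 2$. The form $\omega_- = \db \Phi - \omega_+$ is smooth,
$\db$-closed, and zero where $s > \rho(z)$. The Hermitian part of $-\rho$ has at least two
positive eigenvalues, so Lemma~\ref{lemma:dbar} applies with $-\rho$ and $-s$ in place of
$\rho$ and $s$. After shrinking $U$, independently of $f$, we get $u_- \in C^\infty(U)$
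with $\db u_- = \omega_-$ and $u_- = 0$ on $M \cap U$. Then $F = \Phi - u_+ - u_-$
satisfies (ii).

In both cases $\db F$ vanishes on $H_+ \cap U$, and so to infinite order at the origin.
Hence no $\bar{z}_j$ occurs in the Taylor series of $F$.
\end{proof}

\section{Examples} \label{section:examples}

\begin{example}
\emph{The CR singularity may be large.}

The theorem applies to the completely parabolic quadric
\[
s = \sum_{j=1}^n \Bigl( \sabs{z_j}^2 + \tfrac{1}{2} (z_j^2 + \bar{z}_j^2) \Bigr)
= 2 \snorm{\Re z}^2 , \qquad n \geq 2,
\]
whose CR singularities form the totally real plane $\Re z = 0$, $s = 0$. It also applies
to $s = \sabs{z_1}^2 + \sabs{z_2}^2$ in $\C^3 \times \R$, whose CR singularities form a
complex line, and to all smooth real $O(3)$ perturbations of these hypersurfaces. In each
case $Q$ is degenerate.
\end{example}

\begin{example} \label{example:noline}
\emph{Every line of integration may meet $H_+$.}

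Take $\ell = 4z_1$ in \eqref{eq:normal}, with no higher order terms:
\[
\rho = \sabs{z_1}^2 + \sabs{z_2}^2 + 4 \Re (z_1 z_2)
= \sabs{z_1 + 2\bar{z}_2}^2 - 3 \sabs{z_2}^2 .
\]
For $s > 0$, every line $z_2 = c$ meets $\{ \rho \leq s \}$ in a disc. So the vanishing of
$u$ outside $H_+$ cannot be propagated from an empty slice of the same leaf. This is why
the weight $h_\tau$ is used.
\end{example}

\begin{example}
\emph{The second positive eigenvalue is needed in Lemma~\ref{lemma:dbar}.}

For $s = \sabs{z_1}^2 - \sabs{z_2}^2$, the proofs in \S\ref{section:formal} go through
with $w = z_1$ and $v = -z_2$. However, \cite[Example~2.4]{LNR3} exhibits a smooth CR
function on this hypersurface that extends to neither side. The conclusion of
Lemma~\ref{lemma:dbar} must therefore fail for it.
\end{example}

\begin{thebibliography}{99}

\bibitem{AndreottiHill}
A.~Andreotti and C.~D. Hill,
\emph{E.~E.~Levi convexity and the Hans Lewy problem. Part~I: reduction to vanishing theorems},
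Ann. Scuola Norm. Sup. Pisa (3) \textbf{26} (1972), 325--363.

\bibitem{BT}
M.~S. Baouendi and F.~Tr\`eves,
\emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields},
Ann. of Math. (2) \textbf{113} (1981), 387--421.

\bibitem{Bishop}
E.~Bishop,
\emph{Differentiable manifolds in complex Euclidean space},
Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{Ehrenpreis}
L.~Ehrenpreis,
\emph{A new proof and an extension of Hartogs' theorem},
Bull. Amer. Math. Soc. \textbf{67} (1961), 507--509.

\bibitem{HillTaiani}
C.~D. Hill and G.~Taiani,
\emph{On the Hans Lewy extension phenomenon in higher codimension},
Proc. Amer. Math. Soc. \textbf{91} (1984), 568--572.

\bibitem{Hormander}
L.~H\"ormander,
\emph{An introduction to complex analysis in several variables},
3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{HormanderPDE}
L.~H\"ormander,
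\emph{The analysis of linear partial differential operators~I},
2nd ed., Springer, Berlin, 1990.

\bibitem{LNR1}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{Extension of CR functions from boundaries in $\C^n \times \R$},
Indiana Univ. Math. J. \textbf{66} (2017), 901--925; arXiv:1505.05255.

\bibitem{LNR2}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{Codimension two CR singular submanifolds and extensions of CR functions},
J. Geom. Anal. \textbf{27} (2017), 2453--2471; arXiv:1604.02073.

\bibitem{LNR3}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{On Lewy extension for smooth hypersurfaces in $\C^n \times \R$},
Trans. Amer. Math. Soc. \textbf{371} (2019), 6581--6603; arXiv:1704.08662.
Statement numbers refer to the preprint dated June 1, 2017.

\bibitem{LNR4}
J.~Lebl, A.~Noell, and S.~Ravisankar,
\emph{A CR singular analogue of Severi's theorem},
arXiv:1909.04752.

\bibitem{LNR5}
J.~Lebl, A.~Noell, and S.~Ravisankar,
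\emph{CR functions at CR singularities: approximation, extension, and hulls},
arXiv:2406.06431.

\bibitem{Lewy}
H.~Lewy,
\emph{On the local character of the solutions of an atypical linear differential equation in three variables and a related theorem for regular functions of two complex variables},
Ann. of Math. (2) \textbf{64} (1956), 514--522.

\bibitem{Lupacciolu}
G.~Lupacciolu,
\emph{A theorem on holomorphic extension of CR-functions},
Pacific J. Math. \textbf{124} (1986), 177--191.

\bibitem{deRham}
G.~de~Rham,
\emph{Sur la division de formes et de courants par une forme lin\'eaire},
Comment. Math. Helv. \textbf{28} (1954), 346--352.

\end{thebibliography}

\end{document}
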